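\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Clm}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[Thm]{Notation}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asu}[Thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\title[Optimality of the Veronese Embedding]{Optimality of the Veronese Embedding and its Rigidity for Real Projective Spaces of High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that, for all sufficiently large $n$, every immersion of $\RP^n$ into a Euclidean unit ball has a normal curvature of size at least $\sqrt{2n/(n+1)}$, and that the Veronese embedding is the only optimal immersion.
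This answers a question of Petrunin in all but finitely many dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the least possible normal curvature of a real projective space in a Euclidean ball.
For a smooth immersion $F$ of a closed manifold $M$ into the closed unit ball of $\R^N$, put $\kappa(F):=\max_{|v|=1}|II(v,v)|$, where $II$ is the second fundamental form.
Let $\mathcal C(M)$ be the infimum of $\kappa(F)$ over all $N$ and $F$.
The study of this invariant was initiated by Gromov \cite{Gr}.
Apart from spheres, it has been computed for tori \cite{Gr,Pe1}, the four projective planes \cite{Pe2}, $S^n\times S^1$ \cite{CL} and $\RP^3$ \cite{CW2}.

The Veronese embedding of $\RP^n$ into the space of symmetric matrices,
$$
V_n([q]):=\sqrt{\frac{n+1}{n}}\left(qq^{\mathsf T}-\frac{1}{n+1}I\right)\qquad(q\in S^n),
$$
lies in the unit sphere and has $\kappa(V_n)=\sqrt{2n/(n+1)}$.
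Petrunin \cite{Pe1,Pe2} asked whether it is optimal, and proved this for $n=2$.
Chow and Wan \cite{CW2} settled $n=3$ by means of the systolic inequality of \cite{BBEN}, which is specific to that dimension.
They also treated complex and quaternionic projective spaces under additional assumptions on the induced metric \cite{CW1}.
To our knowledge, the question has been open for every $n\geq4$.

We use only the following property of $\RP^n$.
\begin{Asu}\label{Asu}
$M$ is a closed connected $n$-dimensional manifold, and we are given a class $\mathsf w\in H^1(M;\mathbb Z/2)$ with $\mathsf w^n\neq0$.
\end{Asu}

Our first main result is the following.
\begin{Thm}\label{Main1}
There exists an integer $n_0$ with the following property.
Suppose that $M$ satisfies Assumption \ref{Asu} with $n\geq n_0$.
Then, any smooth immersion $F$ of $M$ into a closed Euclidean unit ball satisfies
$$
\kappa(F)\geq\sqrt{\frac{2n}{n+1}}.
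$$
Equality holds if and only if $M=\RP^n$ and $F=V_n$, up to a diffeomorphism and a congruence.
\end{Thm}
Nothing is assumed about the codimension or the induced metric, and the image need not lie in the boundary sphere.
Assumption \ref{Asu} cannot be weakened to $\mathsf w\neq0$, because $\mathcal C(S^{n-1}\times S^1)=\sqrt{3/2}$ \cite{CL}.
The number $n_0$ comes from a compactness argument, and we have no explicit value for it.
Thus, Petrunin's question remains open for $4\leq n<n_0$.

The first step of the proof also gives a sharp threshold which is valid in all dimensions.
\begin{Thm}\label{Main2}
For any $\kappa_0<\sqrt2$, the closed connected manifolds $M$ with $\mathcal C(M)<\kappa_0$ have uniformly bounded Lusternik--Schnirelmann category.
In particular, $\mathcal C(\mathbb{CP}^n)$ and $\mathcal C(\mathbb{HP}^n)$ tend to $\sqrt2$ as $n\to\infty$, so their Veronese embeddings are asymptotically optimal.
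\end{Thm}

Let us describe the proof of Theorem \ref{Main1}.
As $n\to\infty$, the topology forces the chords of most geodesics of a competitor to be asymptotically those of $V_n$.
This is far from the precision $1/n$ needed for the sharp constant, and it says nothing about $II$ at any given point.
We overcome this by an idea from Aino's work on Laplacian eigenmaps \cite[Lemmas 3.1--3.3]{Ai}: the chord of a geodesic is compared with an integral of $II$ along it, and the invariance of the Liouville measure turns such integrals into integrals over the manifold.
In \cite{Ai}, this leads from an $L^1$ bound on $II$ to estimates of chords.
We use it in the opposite direction, and show that the set where $II$ differs from the model is negligible for Dirichlet forms, with constants independent of $n$.
This allows us to absorb all errors in two estimates for the energy of odd maps from the double cover of $M$ to spheres.
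The upper estimate uses averaged variations in the manner of Lawson--Simons \cite{LS} and Xin \cite{Xi} (see also \cite{ER}).
The lower estimate is a form of the Lichnerowicz and Brascamp--Lieb inequalities \cite{BL}.
They are compatible only for $V_n$.

The rest of the paper is arranged in the following way.

Section 2 contains the notation, the bow lemma, a limit space and an averaged Gauss equation.

Section 3 contains the proofs.
Subsection 3.1 proves Theorem \ref{Main2}.
Subsection 3.2 describes typical geodesics, and subsection 3.3 transfers this information to $II$.
Subsection 3.4 gives the upper energy estimate, and subsection 3.5 gives the lower one and Theorem \ref{Main1}.

Appendix \ref{Sep} studies separated sets in the limit space.

Appendix \ref{Lin} records a fact on matrices with bounded entries.

\section{Preliminaries}
\subsection{Notation and Definitions}
The letters $C,c$ stand for positive constants independent of the manifold, its dimension and the codimension.
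\begin{notation}
Let $F\colon(M,g)\to\R^N$ be an isometric immersion of a closed connected $n$-dimensional manifold.
\begin{itemize}
\item[(i)] We regard $T_xM$ as a subspace of $\R^N$ with orthogonal projection $P_x$, and write $F=F^\top+F^\perp$ accordingly.
\item[(ii)] $d$ is the Riemannian distance. A \emph{direction} from $z$ to $x$ is the initial vector of a minimal unit speed geodesic from $z$ to $x$.
For a unit tangent vector $v$, we put $\chi(v):=\exp(\frac\pi2v)$.
\item[(iii)] Our sign convention is $\Delta=\tr\nabla^2$. Symmetric $2$-tensors are identified with endomorphisms, and $|B|$ is the Hilbert--Schmidt norm.
\item[(iv)] We put $A_p:=\langle II,p\rangle$ for $p\in\R^N$. For a symmetric tensor $B$, we put
$$H_B:=\sum_{i,j}B_{ij}II(e_i,e_j),\qquad H:=H_g,\qquad \A B:=\sum_pA_pBA_p,$$
where $\{e_i\}$ and $\{p\}$ are orthonormal bases of $T_xM$ and $\R^N$.
If $B$ is diagonal, then $\langle\A B,B\rangle=\sum_{i,j}|II(e_i,e_j)|^2B_{ii}B_{jj}$.
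\item[(v)] Under Assumption \ref{Asu}, $\tM$ is the connected double cover defined by $\mathsf w$, and $x\mapsto-x$ is its deck transformation. The lift of $F$ is again denoted by $F$.
A map $f$ from $\tM$ to a Euclidean space is \emph{odd} if $f(-x)=-f(x)$.
Since $\mathsf w^n\neq0$, every continuous odd map $\tM\to\R^n$ has a zero.
\end{itemize}
\end{notation}
\begin{Def}
We say that $F$ is \emph{admissible} if $|II(v,v)|\leq2|v|^2$ for all tangent vectors $v$, and $|F|^2\leq1/2$.
\end{Def}

\subsection{Admissible Immersions and their Easy Properties}
The first lemma is a form of Schur's bow lemma, which was applied to the present problem in \cite{Pe2}.
\begin{Lem}\label{bow}
Let $c$ be a unit speed curve in a Hilbert space, defined on $[0,l]$ with $l\leq\pi$, such that $c'$ is $2$-Lipschitz.
\begin{itemize}
\item[(i)] We have $|c(l)-c(0)|\geq\sin l$. If $l\leq\pi/2$, then $\langle c(l)-c(0),c'(l)\rangle\geq\frac12\sin2l$.
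\item[(ii)] If $|l-\pi/2|\leq\eta$ and $|c(l)-c(0)|\leq1+\eta$, then
\begin{equation}\label{circle}
c(t)=\cos^2t\,c(0)+\cos t\sin t\,c'(0)+\sin^2t\,c(l)
\end{equation}
up to an error which tends to $0$ in $C^1$ as $\eta\to0$, uniformly in $c$.
In particular, $c'(l)+c'(0)$ tends to $0$.
\end{itemize}
\end{Lem}
\begin{proof}
The angle between $c'(t)$ and $c'(s)$ is at most $2|t-s|$.
Integrating $\langle c'(t),c'(s)\rangle$ in $t$ with $s=l/2$ and $s=l$, we get (i).

Suppose that $\eta=0$, and put $\tau:=c'(\pi/4)$.
Equality holds in the first integration, so $c'(\pi/4\pm s)=\cos2s\,\tau+\sin2s\,\nu_\pm$ with fixed unit vectors $\nu_\pm\perp\tau$.
The chord is $\tau+(\nu_++\nu_-)/2$, so $\nu_-=-\nu_+$.
Thus, $c$ is a half circle, which is (\ref{circle}).
The general case follows by taking an ultralimit of counterexamples.
\end{proof}

\begin{Lem}\label{easy}
Let $F$ be admissible.
\begin{itemize}
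\item[(i)] The map $x\mapsto P_x$ (for the operator norm) and the geodesic flow for bounded times are $C$-Lipschitz. We have $|F(\exp_xw)-F(x)-w|\leq|w|^2$ and $|F^\top|^2\leq C(1/2-|F|^2)$.
\item[(ii)] If $d(z,x)\geq1$ and $v$ is a direction from $z$ to $x$, then
$$d(\exp_zw,x)\leq d(z,x)-\langle v,w\rangle+C|w|^2.$$
\item[(iii)] The injectivity radius is at least $\pi/2$.
\item[(iv)] On $\tM$, we have $d(x,-x)\geq\pi$. If $d(z,\pm x)\leq\pi/2+\eta$ and $v_\pm$ are directions from $z$ to $\pm x$, then $|v_++v_-|\leq C\sqrt\eta$.
\end{itemize}
\end{Lem}
\begin{proof}
Polarization gives $|II(v,w)|\leq2|v||w|$, so the sectional curvatures lie in $[-8,4]$.
The Jacobi equation, Taylor's formula and the Toponogov theorem give (i) and (ii).
Geodesic loops have length at least $\pi$ by Lemma \ref{bow} (i).
This gives $d(x,-x)\geq\pi$, and also (iii) by Klingenberg's lemma.
For the last assertion, we can assume $\eta\leq1/2$, and (ii) yields $\pi\leq\pi+2\eta-\langle v_++v_-,w\rangle+C|w|^2$ for all $w$.
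\end{proof}

\subsection{The Limit Space}
Suppose that we are given a sequence of admissible immersions $F_k\colon M_k\to\R^{N_k}$, and fix a nonprincipal ultrafilter $\omega$ on the indices $k$.
All limits in $k$, including the symbol $o(\cdot)$, are taken along $\omega$, and ``for large $k$'' means for all $k$ in some member of $\omega$.
We usually omit $k$.
A limit which holds for every sequence of points, vectors or subspaces holds uniformly in these data, since we can choose a nearly worst sequence.

Let $X$ be the space of all sequences $(x_k)\in\prod M_k$ with the distance $\lim d(x_k,y_k)\in[0,\infty]$, where points at distance $0$ are identified.
Let $\Hi$ be the Hilbert space ultraproduct of the $\R^{N_k}$.
By Lemma \ref{easy} (i), the objects $F\colon X\to\Hi$, $T_x\subset\Hi$, $P_x$ and $\exp_x$ are defined termwise.
Minimal geodesics and directions in $X$ are understood to be limits of those in $M_k$.
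Lemmas \ref{bow} and \ref{easy} apply to them.

\begin{Def}
A \emph{cloud} is a bounded family $x=(x_i)_{i\in I}$ in $X$ together with an ultrafilter on $I$, along which $\lim_i$ is taken.
Points of $X$ are regarded as constant clouds.
We write $\bar w$ for the weak limit of a bounded family $(w_i)$ in $\Hi$, and $m(x)$ for the weak limit of $(F(x_i))$.
For $z\in X$ and clouds $x,y$, we define
$$
d(x,z):=\lim_id(x_i,z),\quad D(x,y):=\lim_j\lim_id(x_i,y_j),\quad D(x):=D(x,x).
$$
\end{Def}
\begin{Lem}\label{cross}
If $D(x,y)=\pi/2$, then $\langle m(x),m(y)\rangle\leq0$.
If this product is $0$, then $\lim_i|F(x_i)|^2=\lim_j|F(y_j)|^2=1/2$, and the images of minimal geodesics from $x_i$ to $y_j$ satisfy $(\ref{circle})$ in the iterated limit.
In particular, $D(x)=\pi/2$ implies $m(x)=0$ and $\lim_i|F(x_i)|^2=1/2$.
\end{Lem}
\begin{proof}
Lemma \ref{bow} (i) gives $1\leq\lim_i|F(x_i)|^2+\lim_j|F(y_j)|^2-2\langle m(x),m(y)\rangle$.
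Now use $|F|^2\leq1/2$ and Lemma \ref{bow} (ii).
\end{proof}
The following proposition is proved in Appendix \ref{Sep}.
\begin{Prop}\label{cloud}
We have the following.
\begin{itemize}
\item[(i)] Every cloud satisfies $D(x)\leq\pi/2$.
\item[(ii)] Suppose that a cloud $x$ satisfies $d(x,z)\geq\pi/2$ for all $z\in X$.
Then, $m(x)=0$ and $d(x,z)=\pi/2$ for all $z\in X$. Moreover, $\diam X\leq\pi$ and $|F|^2=1/2$ on $X$.
\end{itemize}
\end{Prop}

\subsection{The Averaged Gauss Equation}\label{Gauss}
In this subsection, $F$ is admissible and satisfies
\begin{equation}\label{radius}
|F|^2\leq n/\Lambda,\qquad\Lambda:=2(n+1).
\end{equation}
Put
$$
\rho:=\tfrac12(n-\Lambda|F|^2)\geq0,\qquad E:=H+\Lambda F^\perp.
$$
Then, $\nabla\rho=-\Lambda F^\top$ and $\nabla^2\rho=-\Lambda(g+A_F)$.
Using $\Lambda^2|F^\perp|^2=\Lambda n-2\Lambda\rho-|\nabla\rho|^2$, we get
\begin{equation}\label{AH}
A_H=A_E+\Lambda g+\nabla^2\rho,\qquad
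\langle H,E\rangle=\Delta\rho+|\nabla\rho|^2+2\Lambda\rho+|E|^2.
\end{equation}
We also have
\begin{equation}\label{gradrho}
-(\sqrt2+1)\Lambda g\leq\nabla^2\rho\leq(\sqrt2-1)\Lambda g,\qquad|\nabla\rho|^2\leq2(\sqrt2-1)\Lambda\rho\leq\tfrac56\Lambda\rho,
\end{equation}
where the gradient bound follows from the Hessian bound and $\rho\geq0$ along geodesics.

Let $\mu$ be the probability measure proportional to $e^{3\rho/2}\,d\mathrm{Vol}_g$.
All integrals over the manifold are taken with respect to $\mu$.
We put
$$\Delta_\mu:=\Delta+\tfrac32\nabla_{\nabla\rho},\qquad\Ric_\mu:=\Ric-\tfrac32\nabla^2\rho,$$
and write $\Div_\mu$ for the weighted divergence.
This weight corresponds to the conformal factors in \cite{Pe1,CL,CW2}.

Following the fourth moment computation of \cite{Pe1}, we define
$$
\delta(B,B'):=4\tr B\tr B'+8\langle B,B'\rangle-\langle H_B,H_{B'}\rangle-2\langle\A B,B'\rangle.
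$$
We have $|\delta(B,B)|\leq Cn|B|^2$.
If $B\geq0$, then $\delta(B,B)$ is the expectation of $4|v|^4-|II(v,v)|^2$ for a centered Gaussian vector $v$ with covariance $B$, and so $\delta(B,B)\geq0$.
Define $\Theta$ by $\langle\Theta,B\rangle=\delta(B,g)$, and put
$$
\delta_0:=\delta(g,g),\qquad Z:=\delta_0+|E|^2+\Lambda\rho,\qquad T:=\tfrac32A_E+\tfrac12\Theta.
$$
\begin{Lem}\label{Ric}
We have $\Ric_\mu=(n-1)g+T$ and
$$
-C\sqrt Z\,g\leq\Theta,T\leq Cn\,g,\qquad|T|^2\leq CnZ,\qquad|\tr T-\tfrac32\Delta\rho|\leq CZ.
$$
\end{Lem}
\begin{proof}
We have $\Theta=4(n+2)g-A_H-2\A g$, and the Gauss equation reads $\Ric=A_H-\A g$.
Eliminating $\A g$ and using (\ref{AH}), we get the identity.
The operator norm of $\Theta$ is at most $Cn$, and that of $A_E$ is at most $2|E|\leq Cn$.
Applying $\delta(B,B)\geq0$ to $B=g+t\,e_1\otimes e_1$ for all $t>0$, we get $\Theta\geq-C\sqrt{\delta_0}\,g$.
Applying it to $B=g-(c/n)\Theta$ with small $c$, we get $|\Theta|^2\leq Cn\delta_0$.
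The trace estimate follows from (\ref{AH}) and (\ref{gradrho}).
\end{proof}

\section{Proofs of Main Results}
\subsection{Main Results: the Case of Large Category}
\begin{proof}[Proof of Theorem \ref{Main2}]
Suppose that the first assertion fails.
After scaling, we get admissible immersions with $|F|^2\leq\kappa_0^2/4<1/2$ of manifolds $M_k$ whose category tends to infinity.
By Lemma \ref{cross}, no cloud has $D=\pi/2$.
Any cloud can be contracted to a point along geodesics, and $D$ varies continuously, so every cloud has $D<\pi/2$.
Therefore, there exists $K$ such that, for large $k$, no closed ball of radius $\pi$ in $M_k$ contains more than $K$ points at mutual distances at least $\pi/2$.

Take a maximal subset of $M_k$ with mutual distances at least $\pi/2$.
The open balls of radius $\pi/2$ around its points cover $M_k$, and they are contractible by Lemma \ref{easy} (iii).
Each meets fewer than $K$ others, so they can be divided into $K$ families of disjoint balls.
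This bounds the category, which is a contradiction.
The last assertion follows since $\mathbb{CP}^n$ and $\mathbb{HP}^n$ have cup length $n$, and their Veronese embeddings have $\kappa=\sqrt{2n/(n+1)}$ \cite{Pe2}.
\end{proof}

\subsection{From Topology to Geodesics}
For the rest of this section, we consider a sequence of manifolds $M_k$ satisfying Assumption \ref{Asu} with $n=n_k\to\infty$, and admissible immersions satisfying (\ref{radius}).
We work on the double covers $\tM=\tM_k$, and $X$ is their limit space.

\begin{Def}
A sequence of subsets $Y\subset\tM$ is \emph{thin} if there exists an integer $K$ such that, for large $k$, some continuous odd map $\tM\to\R^K$ has no zero on $Y$.
\end{Def}
This is a bound on the Krasnoselskii genus.
Finite unions of thin sequences are thin, and $\tM$ is not thin.
Open balls of radius $\pi/2$ are thin: for the center $z$, use $d(\cdot,z)-d(\cdot,-z)$.

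\begin{Lem}\label{thin}
We have $|F|^2=1/2$ on $X$.
For any $z'\in X$, $p\in\Hi$ and $\eta>0$, the sets $\{|d(\cdot,z')-\pi/2|>\eta\}$ and $\{|\langle F,p\rangle|>\eta\}$ are thin.
\end{Lem}
\begin{proof}
Suppose first that every sequence of closed balls of radius $\pi$ is thin.
Then, one integer $K$ works for all these balls.
Cover $M$ by the closed balls of radius $\pi$ around a maximal $\pi$-separated set.
By Proposition \ref{cloud} (i), each meets a bounded number of the others, so they form a bounded number of disjoint families.
For each family, we combine the odd maps on the disjoint preimages in $\tM$, extend the result by the Tietze theorem, and take its odd part.
This shows that $\tM$ is thin, a contradiction.

Thus, there is a bounded sequence $Y$ which is not thin.
Given any such $Y$, consider the subsets
$$\{(x_k)\in\textstyle\prod Y_k:x_k\notin Y'_k\text{ for large }k\}\qquad(Y'\text{ thin}).$$
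They have the finite intersection property.
An ultrafilter containing them makes $\prod Y_k$ a cloud $x$ with $d(x,z)\geq\pi/2$ for all $z$.
By Proposition \ref{cloud} (ii), $|F|^2=1/2$ on $X$ and every sequence of subsets is bounded.
Moreover, $d(x,z')=\pi/2$ and $m(x)=0$, so $Y$ cannot be either of the sets in the statement.
\end{proof}
In particular, we have $\max\rho=o(n)$, and $\max|\nabla\rho|=o(n)$ by (\ref{gradrho}).

\begin{Lem}\label{typical}
Take $z,z'\in X$, $p\in\Hi$ and subspaces $V\subset T_z\tM$ with $\dim V\to\infty$.
For a uniformly distributed unit vector $v\in V$, we have $d(\chi(v),z')\to\pi/2$ and $\langle F(\chi(v)),p\rangle\to0$ in probability.
\end{Lem}
\begin{proof}
Put $\phi:=|d(\cdot,z')-\pi/2|+|\langle F,p\rangle|$, where we can assume $|p|\leq1$.
Take small $\eta>0$.
By Lemma \ref{thin}, there are an integer $K$ and continuous odd maps $f\colon\tM\to\R^K$ such that $\phi(x)\leq\eta$ and $d(z,\pm x)\leq\pi/2+\eta$ for all $x\in f^{-1}(0)$.

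By Lemma \ref{easy} (iv), all directions from $z$ to such a point $x$ agree up to $C\sqrt\eta$, and are opposite to the directions to $-x$ up to $C\sqrt\eta$.
The set of directions is upper semicontinuous in $x$.
Using a partition of unity and taking the odd part, we get a continuous odd map $w\colon\tM\to T_z\tM$ such that $w(x)$ is within $C\sqrt\eta$ of the directions to $x$ whenever $f(x)=0$.

Let $V'\subset V$ be a $K$-dimensional subspace.
The map $f$ together with the component of $w$ orthogonal to $V'$ is an odd map to $\R^n$, so it has a zero.
Therefore, $V'$ contains a unit vector $v$ with $\phi(\chi(v))\leq C\sqrt\eta$.
By Milman's theorem \cite[Chapter 2]{MS}, a $C$-Lipschitz function on a sphere of sufficiently large dimension is within $\eta$ of its mean on the unit sphere of some $K$-dimensional subspace.
Thus, the mean of $\phi\circ\chi$ is at most $C\sqrt\eta$ for large $k$.
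\end{proof}

For $x,y\in X$, we write $x\perp y$ if $d(x,\pm y)=\pi/2$ and $\langle F(x),F(y)\rangle=0$.
Suppose that $v\in T_z$ is a unit vector with $\chi(v)\perp z$, and put $\gamma(t):=\exp_ztv$.
By Lemma \ref{easy} (iv), $\gamma(\pi)=-z$.
Applying Lemma \ref{bow} (ii) to both halves of $\gamma|_{[0,\pi]}$, we get
\begin{equation}\label{closed}
F(\gamma(t))=\cos^2t\,F(z)+\cos t\sin t\,v+\sin^2t\,F(\chi(v)),\qquad\gamma(t+\pi)=-\gamma(t).
\end{equation}

\begin{Lem}\label{octant}
Let $T_z\tM=V_1\oplus V_2$ be orthogonal splittings with $\dim V_l\to\infty$, and let $v_l\in V_l$ be independent uniformly distributed unit vectors.
Put $v^\pm:=\cos\alpha\,v_1\pm\sin\alpha\,v_2$.
Then, $|F(\chi(v^+))-F(\chi(v^-))|\to\sin2\alpha$ in probability, uniformly in $\alpha\in[0,\pi/2]$.
\end{Lem}
\begin{proof}
Put $\gamma_l(s):=\exp_zsv_l$ and $z_l:=\chi(v_l)$.
By Lemma \ref{typical} and the Fubini theorem, the relations
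$$
z_2\perp\gamma_1(s),\qquad z_1\perp\gamma_2(s)\qquad(|s|\leq\pi)
$$
hold up to errors tending to $0$ in probability.
Thus, it is enough to prove the exact identity for orthonormal $v_1,v_2$ which satisfy these relations in $X$, and for $0<\alpha<\pi/2$.

Let $w$ be a direction from $z_1$ to $z_2$, and put $\sigma(t):=\exp_{z_1}tw$.
By (\ref{closed}), $\gamma_l'(\pi/2)=-v_l$ and $\sigma'(\pi/2)=-w$.
Since $d(\gamma_1(s),z_2)$ and $d(\gamma_2(s),z_1)$ are constant, Lemma \ref{easy} (ii) gives $\langle w,v_1\rangle=\langle w,v_2\rangle=0$.
Lemma \ref{bow} (i) gives $|F(z)-F(\sigma(t))|\geq\cos t$ for small $|t|$, so $\langle F(z),F(\sigma(t))\rangle\leq t^2/2$, and hence $\langle F(z),w\rangle=0$.

Put $y:=\sigma(\alpha)$. Then, (\ref{closed}) yields
$$
|F(\gamma_1(s))-F(y)|^2=1-\sin^2s\cos^2\alpha.
$$
By Lemma \ref{bow} (i), $d(\gamma_1(s),y)\neq\pi/2$ for $0<s<\pi$.
By continuity from $s=\pi/2$, this distance is less than $\pi/2$, and $\cos d(\gamma_1(s),y)\geq\sin s\cos\alpha$.
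In particular, $d(\pm z,y)\leq\pi/2$, and equality holds by Lemma \ref{easy} (iv).
Let $v$ be a direction from $z$ to $y$. Then, $-v$ is a direction to $-y$, so
$$
d(\gamma_1(s),y)\geq\pi-d(\gamma_1(s),-y)\geq\pi/2-s\langle v,v_1\rangle-Cs^2.
$$
Letting $s\downarrow0$, we get $\langle v,v_1\rangle\geq\cos\alpha$.
In the same way $\langle v,v_2\rangle\geq\sin\alpha$, so $v=v^+$ and $\chi(v^+)=\sigma(\alpha)$.
Replacing $(v_2,z_2,w)$ by $(-v_2,-z_2,-w)$, we get $\chi(v^-)=\sigma(-\alpha)$.
Now (\ref{closed}) for $\sigma$ gives the lemma.
\end{proof}

\subsection{From Geodesics to the Second Fundamental Form}
For a unit vector $v\in T_x\tM$, put
$$
\theta(v):=\big|II(v,v)-2\big(F(\chi(v))-F(x)\big)\big|^2\leq C,
$$
and let $\theta_0(x)$ be its mean over $v$.
The next lemma is our version of the averaging argument of \cite{Ai}.
\begin{Lem}\label{Liouville}
Uniformly over Lipschitz functions $\phi$, we have
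$$
\int\theta_0\phi^2\leq o(1)\int\Big(\phi^2+\frac1n|\nabla\phi|^2\Big).
$$
\end{Lem}
\begin{proof}
Let $\Phi_t$ be the flow on the unit tangent bundle given by
$$
\dot\gamma=v,\qquad\nabla_tv=\frac{3}{2(n-1)}\big(\nabla\rho-\langle\nabla\rho,v\rangle v\big).
$$
It preserves $d\mu\,dv$, where $dv$ is the uniform probability measure on the fibers.
Indeed, the geodesic spray has divergence $\frac32\langle\nabla\rho,v\rangle$ for this measure by Liouville's theorem, and the vertical term has the opposite divergence.
Let $\gamma_v$ be the trajectory with initial vector $v\in T_x\tM$, and put $c:=F\circ\gamma_v$.

Since $|\nabla\rho|=o(n)$, the flow $\Phi_t$ is within $o(1)$ of the geodesic flow for $0\leq t\leq1$, and $c''=II(\dot\gamma_v,\dot\gamma_v)+o(1)$.
Let $c_0$ be the right-hand side of the first equation of (\ref{closed}) with $z=x$.
By Lemma \ref{typical}, outside a set of $v$ of measure $o(1)$, we have $\|c-c_0\|_{C^1[0,1]}=o(1)$, $|c_0''|=2+o(1)$ and
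$$
2\big(F(\chi(\Phi_tv))-c(t)\big)=2\big(c_0(t+\pi/2)-c_0(t)\big)+o(1)=c_0''(t)+o(1).
$$
For such $v$, integration by parts and $|c''|\leq2+o(1)$ give
$$
\int_0^1|c''-c_0''|^2\,dt=\int_0^1\big(|c''|^2-|c_0''|^2-2\langle c''-c_0'',c_0''\rangle\big)\,dt\leq o(1).
$$
Thus, $\iint_0^1\theta(\Phi_tv)\,dt\,dv=o(1)$ uniformly in $x$.

By the invariance of the measure and the Cauchy--Schwarz inequality,
$$
\iint\big(\phi(\gamma_v(t))-\phi(x)\big)^2\,dv\,d\mu\leq t^2\iint\langle\nabla\phi,v\rangle^2\,dv\,d\mu=\frac{t^2}{n}\int|\nabla\phi|^2.
$$
Using the invariance again, we get for any $\tau\in(0,1]$
$$
\int\theta_0\phi^2=\frac1\tau\int_0^\tau\!\!\iint\theta(\Phi_tv)\phi(\gamma_v(t))^2\,dv\,d\mu\,dt\leq\frac{o(1)}{\tau}\int\phi^2+\frac{C\tau^2}{n}\int|\nabla\phi|^2.
$$
Letting $\tau\to0$ slowly, we get the lemma.
\end{proof}

From now on, we decompose a symmetric tensor as $B=ag+b$ with $\tr b=0$.
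Let $\varepsilon(x)$ be the least nonnegative number such that, for all symmetric $B$ at $x$,
\begin{equation}\label{eps}
\sqrt Z\leq\varepsilon n,\qquad|\delta(B,B)|+|\langle\A b,b\rangle|+|H_b|^2\leq\varepsilon n|B|^2.
\end{equation}
We have $\varepsilon\leq C$.
The following is the goal of this subsection.
\begin{Prop}\label{form}
Uniformly over Lipschitz functions $\phi$, we have
$$
\int\varepsilon\phi^2\leq o(1)\int\Big(\phi^2+\frac1n|\nabla\phi|^2\Big).
$$
\end{Prop}
\begin{proof}
We show that $\varepsilon(x)\to0$ for any sequence of points with $\theta_0(x)\to0$.
This implies $\varepsilon\leq\eta+C_\eta\theta_0$ for any $\eta>0$ and large $k$, so that Lemma \ref{Liouville} gives the result.

Fix such points and arbitrary orthonormal bases, and put $\nu_{ij}:=|II(e_i,e_j)|^2$.
Averaging $II(v,v)$ and $|II(v,v)|^2$ and using Lemma \ref{typical}, we get $H=-2nF+o(n)$ and $\delta_0=o(n^2)$.
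Thus, $|H|=\sqrt2n+o(n)$ and $Z=o(n^2)$.
The definition of $\delta_0$ gives $\sum_{i,j}(\nu_{ij}-1)=o(n^2)$.

We claim that $\sum_{i\in J,\,j\notin J}(\nu_{ij}-1)=o(n^2)$ for any subsets $J\subset\{1,\ldots,n\}$.
We can assume that $|J|$ and $n-|J|$ tend to infinity.
Use the corresponding splitting in Lemma \ref{octant}, and choose $\alpha$ independently of $v_1,v_2$ so that $v^+$ and $v^-$ are uniformly distributed.
Since $II(v^+,v^+)-II(v^-,v^-)=2\sin2\alpha\,II(v_1,v_2)$, Lemma \ref{octant} and $\theta_0(x)\to0$ give
$$
o(1)=\mathbb E\big[\sin^22\alpha\,(|II(v_1,v_2)|^2-1)\big]=\frac{4}{n(n+2)}\sum_{i\in J,\,j\notin J}(\nu_{ij}-1).
$$
This proves the claim.
Therefore, the quadratic form of the matrix $(\nu_{ij}-1)$ is $o(n^2)$ on $\{\pm1\}^n$, and its operator norm is $o(n)$ by Lemma \ref{matrix}.
This controls $\langle\A b,b\rangle$ for diagonal $b$.

For diagonal $B$ with entries in $[0,1]$, we now have
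$$|H_B|^2+\delta(B,B)=2(\tr B)^2+o(n^2),$$
so $|H_B|\leq\sqrt2\tr B+o(n)$.
The same holds for $g-B$, so the triangle inequality for $H=H_B+H_{g-B}$ is asymptotically an equality.
Hence, $H_B=aH+o(n)$.
This gives $|H_b|^2=o(n^2)$ and $\delta(B,B)=o(n^2)$.
Both are quadratic forms with bounded coefficients in the diagonal entries of $B$, so their operator norms are $o(n)$ by Lemma \ref{matrix}.
Since the bases were arbitrary, we get $\varepsilon(x)\to0$.
\end{proof}

\subsection{Odd Maps with Small Energy}
Define an operator on symmetric tensors, self-adjoint with respect to $\mu$, and a quadratic form by
$$
\La B:=\tfrac12\Delta_\mu B-\tfrac12(\Ric_\mu B+B\Ric_\mu)+\A B,\qquad Q(B):=\int\langle4B-\La B,B\rangle.
$$
\begin{Lem}\label{coercive}
For large $k$, every smooth tensor field $B=ag+b\geq0$ satisfies
$$
Q(B)\geq\frac14\int\big(|\nabla B|^2+n|b|^2+a^2Z\big).
$$
\end{Lem}
\begin{proof}
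By Lemma \ref{Ric} and the definition of $\delta$, we have $Q(B)=\int(\frac12|\nabla B|^2+\mathcal D)$ with
$$
\mathcal D=(n-1)|b|^2-n(n+1)a^2+\tfrac32\langle A_E,B^2\rangle+\tfrac12\langle\Theta,B^2\rangle+\tfrac12|H_B|^2+\tfrac12\delta(B,B).
$$
The last term is nonnegative.

We first estimate the term with $\Theta$, where we can assume $a>0$.
Put $B':=\min\{B,2a\}^2=a^2g+b'$, the minimum being applied to the eigenvalues.
Then, $|b'|\leq3a|b|$ and $0\leq B^2-B'\leq4b^2$.
Expanding $\delta(B',B')\geq0$ gives $\langle\Theta,B'\rangle\geq\frac12a^2\delta_0-\delta(b',b')/(2a^2)$.
By (\ref{eps}) and $\Theta\geq-C\varepsilon n\,g$, we get
$$
\langle\Theta,B^2\rangle\geq\tfrac12a^2\delta_0-C\varepsilon n|b|^2.
$$
By (\ref{AH}) and (\ref{eps}), we also have
\begin{align*}
\langle A_E,B^2\rangle&\geq a^2\langle H,E\rangle+2a\langle H_b,E\rangle-2\varepsilon n|b|^2,\\
|H_B|^2&\geq a^2\big(\Lambda n+\Delta\rho+\langle H,E\rangle\big)+2a\langle H_b,E\rangle+2a\langle\nabla^2\rho,b\rangle,\\
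4a\langle H_b,E\rangle&\geq-a^2|E|^2-4\varepsilon n|b|^2.
\end{align*}
The term $\frac12\Lambda na^2$ cancels $-n(n+1)a^2$. This is where the exact radius in (\ref{radius}) is used. We obtain
\begin{equation}\label{D}
\begin{split}
\mathcal D\geq{}&(n-1-C\varepsilon n)|b|^2+a\langle\nabla^2\rho,b\rangle\\
&+a^2\big(\tfrac52\Delta\rho+2|\nabla\rho|^2+4\Lambda\rho+|E|^2+\tfrac14\delta_0\big).
\end{split}
\end{equation}

We next integrate by parts the terms containing second derivatives of $\rho$:
\begin{align*}
\int a^2\big(\tfrac52\Delta\rho+2|\nabla\rho|^2\big)&=-\int\big(5a\langle\nabla a,\nabla\rho\rangle+\tfrac74a^2|\nabla\rho|^2\big)\\
&\geq-\int\big(2a^2|\nabla\rho|^2+25|\nabla a|^2\big),\\
\int a\langle\nabla^2\rho,b\rangle&=-\int\big(a\langle\nabla\rho,\Div_\mu b\rangle+b(\nabla a,\nabla\rho)\big)\\
&\geq-\int\big(\tfrac52a^2|\nabla\rho|^2+\tfrac1{10}|\Div_\mu b|^2+o(n)(|b|^2+|\nabla a|^2)\big).
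\end{align*}
Commuting derivatives and using the Gauss equation, we have
$$
\int|\Div_\mu b|^2=\int\Big(\sum_{i,j,l}\nabla_ib_{jl}\nabla_jb_{il}+\langle\Ric_\mu,b^2\rangle+\langle\A b,b\rangle-|H_b|^2\Big).
$$
By (\ref{AH}) and (\ref{gradrho}), $\Ric_\mu\leq A_E+\Lambda g-\frac12\nabla^2\rho\leq(5+2\varepsilon)n\,g$ for large $n$.
Thus, the last integral is at most $\int(|\nabla b|^2+(5+3\varepsilon)n|b|^2)$.

The total loss $\frac92a^2|\nabla\rho|^2$ is at most $\frac{15}4a^2\Lambda\rho$ by (\ref{gradrho}).
Since $|\nabla B|^2=n|\nabla a|^2+|\nabla b|^2$, (\ref{D}) yields
$$
Q(B)\geq\int\Big(\big(\tfrac n2-o(n)\big)\big(|\nabla a|^2+|b|^2\big)+\tfrac25|\nabla b|^2+\tfrac14a^2Z-C\varepsilon n|b|^2\Big).
$$
Proposition \ref{form} with $\phi=|b|$ absorbs the last term.
\end{proof}

The semigroup $e^{t\La}$ preserves nonnegative tensors by the tensor maximum principle \cite[Section 9]{Ha}, since the zeroth order part of $\La B$ is nonnegative on null vectors of $B\geq0$.
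Thus, Lemma \ref{coercive} gives $\|e^{t\La}g\|_{L^2}\leq e^{4t}\|g\|_{L^2}$.
From now on, we fix
$$B:=4\int_0^\infty e^{-8t}e^{t\La}g\,dt.$$
It solves
\begin{equation}\label{eqB}
8B-\La B=4g,
\end{equation}
and so it is smooth. It is positive definite, since $e^{t\La}g$ is so for small $t$.

For a smooth map $\psi$ from $\tM$ to a Euclidean space, let $B_\psi$ be the pullback of the Euclidean metric.
\begin{Lem}\label{upper}
For any $t>1$, there exists a smooth odd map $\psi$ from $\tM$ to a unit sphere such that $B_\psi\leq tB$.
\end{Lem}
\begin{proof}
Let $p$ range over an orthonormal basis of $\R^N$, and put $u_p:=\langle F,p\rangle$ and $Y_p:=\nabla u_p$.
We have $\nabla Y_p=A_p$, $\sum Y_p\otimes Y_p=g$ and $\sum Y_p\otimes A_p=0$.
The divergence of the last identity gives $\sum\nabla_{Y_p}A_p=-A_H$.
Since the Lie derivative is $L_{Y_p}B=\nabla_{Y_p}B+A_pB+BA_p$, we get
$$
\sum_pL_{Y_p}^2B=\Delta B-\Ric B-B\Ric+2\A B,\qquad\sum_pu_pL_{Y_p}B=L_{F^\top}B-2B.
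$$
Therefore, with $W:=\frac34\nabla\rho-4F^\top$,
\begin{equation}\label{Lie}
\sum_p\big(\tfrac12L_{Y_p}^2B+4u_pL_{Y_p}B\big)+L_WB=\La B-8B=-4g.
\end{equation}

Fix $k$.
For small $s>0$, let $\varphi_{p,\pm}$ be the time one flow of $\pm sY_p+(s^2/N)W$, which commutes with the deck transformation.
Put $w_{p,\pm}:=(1\pm4su_p)/(2N)$. These functions are positive and their sum is $1$.
If $\psi$ is a smooth odd map to a unit sphere, then so is
$$\psi':=\big(\sqrt{w_{p,\pm}}\;\psi\circ\varphi_{p,\pm}\big)_{p,\pm}.$$
If $B_\psi\leq tB$, then (\ref{Lie}) gives
$$
B_{\psi'}\leq\sum_{p,\pm}\big(t\,w_{p,\pm}\varphi_{p,\pm}^\ast B+d\sqrt{w_{p,\pm}}\otimes d\sqrt{w_{p,\pm}}\big)
=tB-\frac{4s^2}{N}(t-1)g+O\big((1+t)s^3\big),
$$
where the error is independent of $\psi$.
Smooth odd maps to spheres exist by a partition of unity, so the infimum $t_\ast$ of the possible values of $t$ is finite.
If $t_\ast>1$, a fixed small $s$ decreases every possible $t\leq2t_\ast$ by a fixed amount, which is absurd.
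\end{proof}

\subsection{Main Results: the Case of Real Projective Spaces}
For the solution $B=ag+b$ of (\ref{eqB}), put
$$
\mathcal E:=\int\big(|\nabla B|^2+n|b|^2+a^2Z+n(a-1)^2\big).
$$
We have $1+a\leq C(a^2+(a-1)^2)$ and $Z\leq C\varepsilon n^2$.
Thus, Proposition \ref{form} with $\phi=a-1$ gives
\begin{equation}\label{Zsmall}
\frac1n\int(1+a)Z\leq o(1)\mathcal E.
\end{equation}
\begin{Lem}\label{lower}
We have $\int(n-\tr B)\leq o(1)\mathcal E$.
\end{Lem}
\begin{proof}
Put $\Box:=-\Delta_\mu$. For vector-valued functions $f$, the Bochner formula reads
\begin{equation}\label{Bochner}
\int|\Box f|^2=\int\big(|\nabla^2f|^2+(n-1)|\nabla f|^2+\langle T,B_f\rangle\big).
\end{equation}
By $T\geq-C\varepsilon n\,g$ and Proposition \ref{form} with $\phi=|\nabla f|$, the right-hand side is at least $\frac n2\int|\nabla f|^2$ for large $k$.
Hence, $\Box\geq n/2$ on odd functions.
Expanding $|\nabla^2f+fg|^2$ and integrating $f\cdot\Delta f$ by parts, we rewrite (\ref{Bochner}) as
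$$
\int f\cdot(\Box-n)(\Box-1)f=\int\big(|\nabla^2f+fg|^2+\langle T,B_f\rangle+3f\cdot df(\nabla\rho)\big).
$$

Take $\psi$ from Lemma \ref{upper} with $1<t\leq2$, so that $|\nabla\psi|^2\leq2na$.
Put $f:=(n-1)(\Box-1)^{-1}\psi$, $h:=\psi-f$ and $S:=T/(n-1)$.
Apply the identity
$$\lambda-n=\frac{(\lambda-n)^2}{\lambda-1}+\frac{(\lambda-n)(n-1)}{\lambda-1}$$
to the spectral expansion of $\psi$, and use $\int h\cdot(\Box-1)h\geq\int(\frac12|\nabla h|^2+\frac n5|h|^2)$. We get
\begin{equation}\label{BL}
\begin{split}
\int(\tr B_\psi-n)\geq\int\Big(&\tfrac12|\nabla h|^2+\tfrac n5|h|^2+\frac{|\nabla^2f+fg|^2}{n-1}\\
&+\langle S,B_f\rangle+\frac{3f\cdot df(\nabla\rho)}{n-1}\Big).
\end{split}
\end{equation}

We estimate the last two terms.
Since $|\psi|=1$, we have $f\cdot df=h\cdot dh-h\cdot d\psi-\psi\cdot dh$.
Using $|\nabla\rho|^2\leq Z\leq Cn^2$, we get
$$
\frac{3|f\cdot df(\nabla\rho)|}{n-1}\leq\tfrac18|\nabla h|^2+C|h|^2+\frac Cn(1+a)Z.
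$$
Lemma \ref{Ric} gives $S\geq-(\frac18+CZ/n^2)g$. Expanding $f=\psi-h$, we get
$$
\langle S,B_f\rangle\geq\langle S-8S^2,B_\psi\rangle-\tfrac14|\nabla h|^2-C\frac{Z}{n^2}|\nabla h|^2.
$$
To treat the last error, put $\phi:=\big((|f|^2+|\nabla f|^2)^{1/2}-2\sqrt n\big)_+$.
Differentiation and the triangle inequality give
$$
|\nabla\phi|\leq|\nabla^2f+fg|,\qquad\phi\leq|h|+|\nabla h|+\sqrt n\,|a-1|,
$$
and $|\nabla h|^2\leq4\phi^2+Cn(1+a)$.
Thus, by Proposition \ref{form} and (\ref{Zsmall}),
$$
\int\frac Z{n^2}|\nabla h|^2\leq o(1)\int\Big(|h|^2+|\nabla h|^2+\frac1n|\nabla^2f+fg|^2\Big)+o(1)\mathcal E.
$$
All errors involving $h$ or $f$ are absorbed in (\ref{BL}), and so
$$
n\leq\int\langle g-S+8S^2,B_\psi\rangle+o(1)\mathcal E.
$$
Since $g-S+8S^2>0$, we can replace $B_\psi$ by $tB$ and let $t\to1$.

It remains to estimate the terms with $S$.
By Lemma \ref{Ric}, $S$ has bounded operator norm and $|S|^2\leq CZ/n$, so
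$$|\langle S,b\rangle|+\langle S^2,B\rangle\leq C|b|^2+\frac Cn(1+a)Z.$$
The trace estimate of that lemma and integration by parts give
$$\Big|\int a\tr S\Big|\leq\frac Cn\int\big((1+a)Z+|\nabla a|^2\big).$$
By (\ref{Zsmall}), these terms contribute $o(1)\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Suppose that the theorem fails.
Then, there are immersions of manifolds satisfying Assumption \ref{Asu}, with $n\to\infty$ and $\kappa\leq\sqrt{2n/(n+1)}$, none of which is a Veronese embedding.
After multiplication by $\sqrt{n/\Lambda}$, they are admissible and satisfy (\ref{radius}).
Pairing (\ref{eqB}) with $B$ and using Lemmas \ref{coercive} and \ref{lower}, we get
$$
\frac14\mathcal E\leq Q(B)+4\int|B-g|^2=4\int(n-\tr B)\leq o(1)\mathcal E.
$$
Hence, $\mathcal E=0$ for large $k$. Fix such $k$. Then, $B=g$ and $Z=0$.

It follows that $\rho=0$, $\Delta F=-2(n+1)F$ and $\Ric=(n-1)g$.
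By Lemma \ref{upper}, the first positive eigenvalue of $-\Delta$ on $\tM$ is at most $n$.
By the Lichnerowicz--Obata theorem \cite{Ob}, $\tM$ is the unit sphere.
A free isometric involution of the sphere is the antipodal map, so $M=\RP^n$.

The components of $F$ are spherical harmonics of degree two.
Thus, each great circle is mapped to a unit speed curve $c_0+c_1\cos2t+c_2\sin2t$, which is a circle of radius $1/2$.
Therefore, $|F(x)-F(y)|=\sin d(x,y)$ for all $x,y$.
The map $\sqrt{n/\Lambda}\,V_n$ has the same chords, so the two maps are congruent.
This is a contradiction.
\end{proof}

\appendix
\section{Separated Sets in the Limit Space}\label{Sep}
Here we prove Proposition \ref{cloud}. No topological assumption is used.
\begin{Lem}\label{spread}
Suppose that $D(x)=\pi/2$ and $d(x,z)\geq\pi/2$ for all $z\in X$. Then, $d(x,z)=\pi/2$ for all $z\in X$.
\end{Lem}
\begin{proof}
Put $h(z):=d(x,z)-\pi/2\geq0$. We have $\inf h=0$ and $m(x)=0$.

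Suppose that $h(z)\leq\eta$ with small $\eta$, and let $\gamma_i$ be minimal geodesics from $z$ to $x_i$ with directions $v_i$.
Applying Lemma \ref{easy} (ii) to multiples of $\bar v\in T_z$ and using $h\geq0$, we get $|\bar v|^2\leq C\eta$.
The squared chords of the $\gamma_i$ tend to $|F(z)|^2+1/2\leq1$.
Thus, Lemma \ref{bow} shows that $|F(z)|^2\geq1/2-\eta^2$, and that the cloud $\gamma(s):=(\gamma_i(s))$ satisfies $m(\gamma(s))=\cos^2s\,F(z)$ up to an error which tends to $0$ with $\eta$.

Take $z'$ with $d(z,z')\leq1/2$, so that $\langle F(z),F(z')\rangle\geq1/10$.
Given $\eta'>0$, we have $\langle m(\gamma(s)),F(z')\rangle>0$ for $0\leq s\leq\pi/2-\eta'$, provided that $\eta$ is small in terms of $\eta'$.
By Lemma \ref{cross} and continuity, $d(\gamma(s),z')<\pi/2$ for these $s$.
Hence, $h(z')\leq\eta'+\eta$.

A given point at finite distance from $x$ can be reached from any point of $\{h\leq1\}$ in a bounded number of steps of length $1/2$.
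Iterating the estimate from points where $h$ is arbitrarily small, we see that $h=0$ wherever it is finite.
Since the $M_k$ are connected, $h$ is finite everywhere; otherwise it would take arbitrarily large finite values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cloud}]
Assertion (ii) follows from (i) and Lemmas \ref{cross} and \ref{spread}.

Suppose that (i) fails.
Choosing points successively, we find a bounded sequence $y^\ast=(y^\ast_i)_{i\in\mathbb N}$ whose mutual distances are bounded below by a number greater than $\pi/2$.
Fix a nonprincipal ultrafilter on $\mathbb N$.
Let $\mathcal T$ be the space of clouds indexed by $\mathbb N$ at finite distance from $y^\ast$, with the pseudometric $\lim_id(x_i,y_i)$.
It is path connected, and $m$ and $D$ are Lipschitz on it.
Let $O$ be the interior of $\{D\geq\pi/2\}$.
It contains $y^\ast$ and no constant cloud, so $\partial O\neq\emptyset$. We have $D=\pi/2$ on $\partial O$.

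\begin{Clm}\label{normal}
If $x\in\partial O$, then $\lim_i|P_{x_i}p|=0$ for every $p\in\Hi$.
\end{Clm}
Assume the claim, and take $x\in\partial O$ and $z\in X$.
If $r:=d(x,z)<\pi/2$, then $r\geq D(x)/2>0$, and Lemma \ref{bow} (i) gives
$$\lim_i|P_{x_i}(F(x_i)-F(z))|\geq\tfrac12\sin2r>0.$$
This contradicts the claim and Lemmas \ref{cross} and \ref{easy} (i).
Thus, Lemma \ref{spread} applies, and
\begin{equation}\label{bdry}
d(x,z)=\pi/2\qquad(x\in\partial O,\ z\in X).
\end{equation}
In particular, for every $l$, some point of $X$ is within $\pi/2+1/l$ of $y_1^\ast,\ldots,y_l^\ast$.
A diagonal choice of representatives gives $z\in X$ with $d(z,y_i^\ast)\leq\pi/2$ for all $i$.
Minimal geodesics from $z$ to the $y_i^\ast$ form a path in $\mathcal T$, which meets $\partial O$ before its end.
This contradicts (\ref{bdry}).
\end{proof}

\begin{proof}[Proof of Claim \ref{normal}]
Suppose that $\lim_i|P_{x_i}p|>0$.
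In this proof, implicit constants may depend on $x$ and $p$.
For $y\in\mathcal T$, put
$$
u(y):=\langle m(y),p\rangle,\quad q_i(y):=P_{y_i}p,\quad \ell(y):=\lim_i|q_i(y)|,\quad y^s:=\big(\exp_{y_i}sq_i(y)\big).
$$
Then,
\begin{equation}\label{push}
m(y^s)=m(y)+s\bar q(y)+O(s^2),\qquad\langle\bar q(y),p\rangle=\ell(y)^2.
\end{equation}

We first study the level set of $u$ through $x$.
Choose small $s_0>0$ and then a small open neighborhood $U$ of $x$.
For $y\in U$ and $0<|s|\leq s_0$, the difference $u(y^s)-u(y)$ has the sign of $s$.
By Lemma \ref{cross}, $u(x)=0$, and $D\neq\pi/2$ wherever $u\neq0$.
Let $\sigma_\pm$ be the sign of $D(x^{\pm s_0})-\pi/2$.
We can assume that $D(y^{\pm s_0},y'^{\pm s_0})-\pi/2$ has sign $\sigma_\pm$ for all $y,y'\in U$.
Following the path $y^s$, we see that $D(y)-\pi/2$ has sign $\sigma_\pm$ on $U\cap\{\pm u>0\}$.
The set $\{u\neq0\}$ is dense in $U$, and $U$ meets both of the open sets $O$ and $\{D<\pi/2\}$.
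Therefore, $\sigma_+\neq\sigma_-$.
It follows that $D=\pi/2$, and hence $m=0$, on $\Sigma:=U\cap\{u=0\}$.

For $y,y'\in\Sigma$ and $0<|s|\leq s_0$, (\ref{push}) now gives $\langle m(y^s),m(y'^s)\rangle>0$.
By Lemma \ref{cross}, $D(y^s,y'^s)-\pi/2$ keeps the sign $\sigma_\pm$ for $\pm s>0$. Thus,
\begin{equation}\label{mixed}
D(y,y')=\pi/2\qquad(y,y'\in\Sigma).
\end{equation}
A cloud $z$ at small distance $\tau$ from $y\in\Sigma$ is at distance $(1+O(\tau))|u(z)|/\ell(y)$ from some $z^s\in\Sigma$, and so $|m(z)|=O(|u(z)|)$.
Apply this to $z=(\exp_{y_i}\tau w_i)$ for a bounded family $w_i\in T_{y_i}$, and let $\tau\to0$.
We find that $\langle\bar w,p\rangle=0$ implies $\bar w=0$. By linearity,
\begin{equation}\label{rank}
\bar w=\langle\bar w,p\rangle\,\bar q(y)/\ell(y)^2\qquad(y\in\Sigma,\ w_i\in T_{y_i}).
\end{equation}

We next show that $\bar q$ is constant on $\Sigma$.
Take $y,y'\in\Sigma$ and directions $v_{ij}$ from $y_i$ to $y_j'$, and put $\beta:=\lim_j\lim_i\langle v_{ij},p\rangle$.
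By (\ref{mixed}) and Lemma \ref{cross}, the corresponding geodesics satisfy (\ref{circle}) in the limit.
In particular, $v_{ij}$ is asymptotic to a direction from $y_j'$ to $y_i$.
So it is asymptotically tangent at $y_j'$ and orthogonal to $F(y_j')$.
For small $t>0$, the clouds $z^{(j)}:=(\exp_{y_i}tv_{ij})_i$ therefore satisfy
\begin{equation}\label{toward}
\lim_ju(z^{(j)})=\beta\cos t\sin t,\qquad\lim_j\langle m(z^{(j)}),F(y_j')\rangle=\tfrac12\sin^2t.
\end{equation}
Since $|m|=O(|u|)$, we get $\beta\neq0$.
By the asymptotic tangency and (\ref{rank}),
\begin{equation}\label{beta}
\beta=\lim_j\lim_i\langle v_{ij},q_j(y')\rangle=\beta\,\langle\bar q(y),\bar q(y')\rangle/\ell(y)^2.
\end{equation}
Hence, $\langle\bar q(y),\bar q(y')\rangle=\ell(y)^2$.
Taking $y'=y$, and also exchanging $y$ and $y'$, we see that $\bar q$ is a constant vector $q$ on $\Sigma$ and that $\ell=|q|$ there.

Finally, take $y=y'=x$.
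The cloud $z^{(j)}$ is at distance $s_j$ from some $y^{(j)}\in\Sigma$, where $\lim_js_j=|\beta|t/|q|+O(t^2)$.
Fix $j$, and use minimal geodesics to write
$$
F(z_i^{(j)})=F(y_i^{(j)})+w_i+\xi_i,\qquad w_i\in T_{y_i^{(j)}},\quad\lim_i|w_i|=s_j,\quad|\xi_i|\leq|w_i|^2.
$$
The vectors $\sqrt2F(y_i^{(j)})$ are weakly null, asymptotically of unit length and asymptotically orthogonal to $w_i$.
Since $|F(z_i^{(j)})|^2\leq1/2$, we have
$$\lim_i\langle\xi_i,\sqrt2F(y_i^{(j)})\rangle\leq-s_j^2/\sqrt2+O(s_j^3).$$
This component of $\xi_i$ does not contribute to the weak limit, so $|\bar\xi|\leq s_j^2/\sqrt2+O(s_j^3)$.
By (\ref{rank}), $\bar w$ is a bounded multiple of $q$, and we have $\lim_j\langle q,F(x_j)\rangle=0$.
Since $m(z^{(j)})=\bar w+\bar\xi$, (\ref{toward}) gives
$$
\tfrac12\sin^2t\leq\frac{\beta^2t^2}{2|q|^2}+O(t^3).
$$
Letting $t\to0$, we get $|\beta|\geq|q|$.
By the first equality of (\ref{beta}), $v_{ij}$ is then asymptotic to $\pm q_j(x)/|q_j(x)|$ with a fixed sign, and this vector does not depend on $i$.
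Thus, the points $z_j:=\chi(\pm q_j(x)/|q_j(x)|)$ satisfy $\lim_jd(x,z_j)=0$.
This contradicts $2d(x,z_j)\geq D(x)=\pi/2$.
\end{proof}

\section{A Linear Algebraic Argument}\label{Lin}
\begin{Lem}\label{matrix}
Consider symmetric $n\times n$ matrices with uniformly bounded entries, where $n\to\infty$.
If their quadratic forms are uniformly $o(n^2)$ on $\{\pm1\}^n$, or on $[0,1]^n$, then their operator norms are $o(n)$.
\end{Lem}
\begin{proof}
In both cases the form is $o(n^2)$ on $[-1,1]^n$.
In the first case, take independent random signs with prescribed means; the diagonal contributes an error $O(n)$.
In the second case, split a vector into its positive and negative parts and use polarization.
If $\xi$ is a unit eigenvector with eigenvalue $\lambda\neq0$, then $\max_i|\xi_i|\leq C\sqrt n/|\lambda|$.
Evaluating the form on $\xi/\max_i|\xi_i|$, we get $|\lambda|^3/n=o(n^2)$.
\end{proof}

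\end{document}
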